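\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\d{\delta}
\def\g{\gamma}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of visibility in convex domains]
{An elementary proof of the visibility of Kobayashi geodesics in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bracci, Nikolov and Thomas, a smooth bounded convex domain in $\C^n$ with only finitely many boundary points of infinite type has the visibility property for the Kobayashi distance.

We give a short, self-contained proof. From geodesics that fail to bend inside we construct directly a complex line having infinite order of contact with the boundary. The tools are the Schwarz--Pick lemma for a half-plane, a geometric series and the mean value theorem.
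\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Visibility is a weak form of negative curvature for the Kobayashi distance $k_D$ of a bounded domain $D\subset\C^n$. It asks that geodesics with endpoints near two different boundary points meet a compact subset of $D$ which depends only on those two points (see Definition~\ref{defvis}).

G. Bharali and A. Zimmer \cite{BZ} established this property for Goldilocks domains, a class containing the smooth bounded pseudoconvex domains of finite type. An earlier result in this direction is due to A. Karlsson \cite[Theorem 37]{Kar2}. For convex domains, F. Bracci, N. Nikolov and P. J. Thomas allowed finitely many points of arbitrary flatness.

\begin{thm}[{\cite[Theorem 1.1]{BNT}}]\label{main}
A bounded convex domain $D\subset\C^n$ whose boundary is $\mathcal C^\infty$-smooth and has at most finitely many points of infinite D'Angelo type has the visibility property.
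\end{thm}

The original proof uses minimal bases, an estimate of Kobayashi balls \cite{NT}, a finite type estimate \cite{Gau} and a dyadic decomposition of geodesics. V. S. Chandel, A. Maitra and A. D. Sarkar \cite[Corollary 1.4 and Remark 1.5]{CMS} obtained a second proof by localizing the Goldilocks argument of \cite{BZ, BM}, and Bharali and Zimmer \cite[Theorem 1.4]{BZ2} extended it to totally disconnected exceptional sets. This route needs a lower bound $\kappa_D(z;X)\ge c\|X\|\d_D(z)^{-\varepsilon}$ for the Kobayashi--Royden metric, valid uniformly near each point of finite type. The bound comes from \cite{Cho} or, for convex domains, from \cite[Proposition 9.1]{Z}, and it is integrated along almost-geodesics.

Very short proofs of visibility were found recently for strictly convex domains \cite{NS} and for $\C$-strictly convex domains \cite{Nik}. These results do not cover Theorem~\ref{main}, even when there are no points of infinite type (see Example~\ref{segment}).

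We deduce Theorem~\ref{main} in a few lines from the following statement.

\begin{thm}\label{line}
Let $D\subset\C^n$ be a bounded convex domain, and let $p,q\in\partial D$ be distinct points such that $\{p,q\}$ does not have visible geodesics. If $\partial D$ is $\mathcal C^\infty$-smooth near $p$, then some complex line has infinite order of contact with $\partial D$ at $p$.
\end{thm}

That $p$ must be of infinite type is implicit in \cite{BZ2} (see also \cite[Section 4]{Okt}); our contribution is the proof. We cut a geodesic into steps of fixed Kobayashi length and select a single step: the first one whose Euclidean length exceeds the $m$-th root of its distance to the boundary. This step is close to $p$ and spans an affine disc in $D$. As $m\to\infty$, the directions of these discs accumulate at the direction of the required line.

Thus no finite type estimate is taken as input, and we need neither a locally uniform bound for the type nor the equality of line type and D'Angelo type. Minimal bases, almost-geodesics, derivatives of geodesics and limit curves do not appear.

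Several ingredients are borrowed, although each is proved here. The decay estimate \eqref{decay} and its summation come from the proof of \cite[Theorem 1.4]{BZ}, and are close to Karlsson's lemma on Floyd lengths \cite{Kar1}. Steps of fixed length occur in \cite[Lemma 5.3]{BNT}, and a sphere avoiding the exceptional points is used in \cite{CMS}. Step 2 below is a qualitative substitute for the finite type estimates of \cite{Gau, Z}.

Section~\ref{prel} fixes the notation and proves one lemma on convex domains. Section~\ref{infinite} contains the proofs of the two theorems, followed by a corollary and an example.

\section{Definitions and Preliminaries}\label{prel}

From now on $D\subset\C^n$ is a bounded convex domain, $\d(z)=\d_D(z)$ is the Euclidean distance from $z\in D$ to $\partial D$, and $B(a,r)$ is a Euclidean ball. After a translation and a dilation, we may assume that
\[
0\in D\subset B(0,1),\qquad\text{so that}\qquad b:=\d(0)\le1 .
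\]

The distance $k_D$ is the integrated form of the Kobayashi--Royden metric $\kappa_D$. We use three textbook facts (see \cite{JP}): holomorphic maps do not increase the Kobayashi distance; $\kappa_D(z;X)\le\|X\|/\d(z)$; and on the half-plane $H=\{\Re w>0\}$,
\[
\tanh k_H(w,w')=\frac{|w'-w|}{|w'+\overline w|}.
\]
A \emph{geodesic} is a continuous curve $\g:[0,L]\to D$ with $k_D(\g(s),\g(t))=|s-t|$ for all $s,t$.

\begin{defn}\label{defvis}
A pair $\{p,q\}$ of distinct points of $\partial D$ has \emph{visible geodesics} if there are neighborhoods $U$ of $p$ and $V$ of $q$, with disjoint closures, and a compact subset of $D$ which meets every geodesic from $U$ to $V$. If all such pairs have visible geodesics, $D$ has the \emph{visibility property}.
\end{defn}

The compact sets $\{\d\ge\eta\}$ exhaust $D$. Hence $\{p,q\}$ fails to have visible geodesics if and only if
\begin{equation}\label{invis}
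\begin{gathered}
\text{for every $\eta>0$, some geodesic from $B(p,\eta)$ to $B(q,\eta)$}\\
\text{is contained in $\{\d<\eta\}$.}
\end{gathered}
\end{equation}

Let $\rho$ be a $\mathcal C^\infty$ defining function of $D$ near $p\in\partial D$. The \emph{D'Angelo type} of $p$ is the supremum of $\operatorname{ord}_0(\rho\circ\varphi)/\operatorname{ord}_0(\varphi-p)$ over all nonconstant holomorphic germs $\varphi:(\C,0)\to(\C^n,p)$. The line $p+\C v$, $v\ne0$, has \emph{infinite order of contact} with $\partial D$ at $p$ if $\zeta\mapsto\rho(p+\zeta v)$ vanishes to infinite order at $0$. In that case $p$ is of infinite type, by definition.

Both parts of the next lemma are known in various forms (compare with \cite[Theorem 1]{NT} and \cite[Lemma 2.3]{BZ}). Put $\tau:=\frac12\log2$.

\begin{lemma}\label{convex}
Let $x,y\in D$.
\begin{enumerate}
\item[(a)] If $k_D(x,y)\le\tau$ and $\zeta\in\C$, $|\zeta|<1$, then $z:=x+\zeta(y-x)$ lies in $D$ and $\d(z)\le2\d(x)$.
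\item[(b)] If $\d(x)\le\frac12$, then $k_D(0,x)\le\frac2b\log\frac1{\d(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of complex affine functions $f:\C^n\to\C$ whose linear part has norm $1$ and which map $D$ into $H$. By convexity,
\begin{equation}\label{support}
D=\bigcap_{f\in\mathcal F}\{\Re f>0\},\qquad \d=\inf_{f\in\mathcal F}\Re f\quad\text{on }D.
\end{equation}

(a) Let $f\in\mathcal F$. Since $k_H(f(x),f(y))\le\tau$ and $\tanh\tau=\frac13$,
\[
3|f(y)-f(x)|\le|f(y)+\overline{f(x)}|\le|f(y)-f(x)|+2\Re f(x).
\]
So $|f(y)-f(x)|\le\Re f(x)$. As $f(z)=f(x)+\zeta(f(y)-f(x))$, we get $0<\Re f(z)<2\Re f(x)$, and \eqref{support} gives both claims.

(b) By \eqref{support}, $\d$ is concave, so $\d(tx)\ge b(1-t+t\d(x))$ for $t\in[0,1]$. Integrating $\kappa_D$ along the segment $[0,x]$ gives
\[
k_D(0,x)\le\int_0^1\frac{dt}{b(1-t+t\d(x))}=\frac{1}{b(1-\d(x))}\log\frac1{\d(x)}.\qedhere
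\]
\end{proof}

\section{Points of infinite type}\label{infinite}

\begin{proof}[Proof of Theorem~\ref{line}]
\emph{Step 1. For each integer $m\ge3/\|p-q\|$ there are a point $z_m\in B(p,2/m)$, a unit vector $v_m$ and a number $h_m\in(0,1/m)$ such that}
\begin{equation}\label{disc}
z_m+\zeta v_m\in D\quad\text{and}\quad\d(z_m+\zeta v_m)\le2(h_m)^m\qquad(\zeta\in\C,\ |\zeta|\le h_m).
\end{equation}

Let $c:=b\tau/4$. By dominated convergence, we can choose $0<\eta<\min\{1/2,1/m\}$ so small that
\begin{equation}\label{eta}
\sum_{l\in\Z}\min\{\eta,e^{-c|l|}\}^{1/m}<\frac1m .
\end{equation}
Let $\g:[0,L]\to D$ be a geodesic given by \eqref{invis} for this $\eta$. Set $N:=\lceil L/\tau\rceil$, $x_i:=\g(i\tau)$ for $0\le i<N$, and $x_N:=\g(L)$.

Choose $j<N$ with $\d(x_j)=\max_{i<N}\d(x_i)$. For every $i<N$, Lemma~\ref{convex}(b) yields
\[
\tau|i-j|=k_D(x_i,x_j)\le k_D(0,x_i)+k_D(0,x_j)\le\frac4b\log\frac1{\d(x_i)},
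\]
that is,
\begin{equation}\label{decay}
\d(x_i)\le e^{-c|i-j|}.
\end{equation}
Since also $\d(x_i)<\eta$, it follows from \eqref{eta} that
\begin{equation}\label{sum}
\sum_{i<N}\d(x_i)^{1/m}<\frac1m\le\|p-q\|-2\eta\le\sum_{i<N}\|x_{i+1}-x_i\|.
\end{equation}
Hence there is a first index $i<N$ for which $\|x_{i+1}-x_i\|>\d(x_i)^{1/m}$. Put
\[
z_m:=x_i,\qquad v_m:=\frac{x_{i+1}-x_i}{\|x_{i+1}-x_i\|},\qquad h_m:=\d(x_i)^{1/m}.
\]
By \eqref{sum}, $h_m<1/m$, and the steps preceding $x_i$ have total Euclidean length less than $1/m$. Thus $\|z_m-p\|<\eta+1/m<2/m$. Finally, \eqref{disc} is Lemma~\ref{convex}(a) applied to $x_i$ and $x_{i+1}$.

\smallskip
\emph{Step 2. If $v_m\to v$ along a subsequence, then $p+\C v$ has infinite order of contact with $\partial D$ at $p$.}

Let $\rho$ be a $\mathcal C^\infty$ defining function near $p$, so that $|\rho|\le C\d$ at the points of $D$ near $p$. Fix an integer $l\ge1$ and $\lambda\in\C$ with $|\lambda|=1$. For large $m$, put $g_m(t):=\rho(z_m+t\lambda v_m)$. By \eqref{disc}, $|g_m|\le2C(h_m)^m$ on $[0,h_m]$. The mean value theorem for finite differences provides $t_m\in[0,h_m]$ such that
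\[
|g_m^{(l)}(t_m)|=\Bigl(\frac l{h_m}\Bigr)^{l}\,\biggl|\sum_{s=0}^l(-1)^s\binom ls g_m\Bigl(\frac{sh_m}l\Bigr)\biggr|\le2C(2l)^l(h_m)^{m-l}.
\]
Let $m\to\infty$ along the subsequence. Since $z_m\to p$, $v_m\to v$ and $h_m\to0$, we obtain
\[
\frac{d^l}{dt^l}\Big|_{t=0}\rho(p+t\lambda v)=0.
\]
This holds for all $l$ and $\lambda$, and $\rho(p)=0$. So every homogeneous term of the Taylor series of $\zeta\mapsto\rho(p+\zeta v)$ at $0$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that a pair $\{p,q\}$ satisfies \eqref{invis}, and let $\g_j$ be the geodesic corresponding to $\eta=1/j$. Choose $0<r<\|p-q\|$ so that the sphere $\partial B(p,r)$ contains none of the finitely many points of infinite type. For large $j$, the curve $\g_j$ meets this sphere at some point $a_j$. Along a subsequence, $a_j\to a\in\partial B(p,r)\cap\partial D$; in particular $a\neq q$. The part of $\g_j$ after $a_j$ is again a geodesic, so $\{a,q\}$ satisfies \eqref{invis}. By Theorem~\ref{line}, $a$ is of infinite type, contrary to the choice of $r$.
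\end{proof}

Theorem~\ref{line} assumes smoothness near $p$ only. It therefore also gives the following extension, which is known to follow from \cite[Theorem 1.4]{BZ2}.

\begin{cor}
Let $D\subset\C^n$ be a bounded convex domain and let $E\subset\partial D$ be totally disconnected. If every point of $\partial D\setminus E$ is a $\mathcal C^\infty$-smooth boundary point of finite type, then $D$ has the visibility property.
\end{cor}

\begin{proof}
Otherwise, take $p$, $q$ and $\g_j$ as in the previous proof. A subsequence of the images of the $\g_j$ converges in the Hausdorff distance to a connected compact set $\Gamma\subset\partial D$ containing $p$ and $q$. For $a\in\Gamma\setminus\{q\}$, the pair $\{a,q\}$ satisfies \eqref{invis}, so both $a$ and $q$ lie in $E$ by Theorem~\ref{line}. Hence $\Gamma\subset E$, which is impossible.
\end{proof}

We close by checking that the domains in Theorem~\ref{main} need not be $\C$-strictly convex. Recall that a convex domain is \emph{$\C$-strictly convex} if each complex line disjoint from it contains at most one of its boundary points.

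\begin{exam}\label{segment}
Let $\chi:\R\to[0,\infty)$ be a smooth convex function vanishing exactly on $[-1,1]$, and let
\[
\Omega:=\{z\in\C^2:(\Re z_1)^2+\chi(\Im z_1)+|z_2|^2<1\}.
\]
This domain is bounded, smooth and convex. Its defining function is strictly plurisubharmonic, so all its boundary points are of type $2$. However, the complex line $\{z_2=1\}$ misses $\Omega$ and meets $\partial\Omega$ along the segment $[-i,i]\times\{1\}$.
\end{exam}

\end{document}
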